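# Weak spaces model linear logic: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kerjean stated that locally convex spaces with their weak topologies form a model of classical differential linear logic in which the tensor product is not completed and non-linear proofs are sequences of monomials. We give a short elementary proof. The exponential is a span of linear forms on a polynomial algebra, and its universal property replaces the comonad calculations. It differs from the exponential of the original paper, and it has to: we show that no model on this category has *all* sequences of monomials as its non-linear maps.

## 1. Results

Let $K=\mathbb R$ or $\mathbb C$. Let **Weak** be the category of Hausdorff locally convex spaces carrying their weak topology, with continuous linear maps. We write $V^*$ for the algebraic dual, and $E'$ for the continuous dual with its weak\* topology.

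An *$n$-monomial* $E\to F$ is a function $x\mapsto a(x,\dots,x)$, where $a$ is $n$-linear and separately continuous. Let $H^n(E,F)$ be the space of $n$-monomials with the topology of pointwise convergence, and put
$$H(E,F)=\prod_{n\ge0}H^n(E,F),\qquad SE=\Big(\bigoplus_{n\ge 0}H^n(E,K)'\Big)_{\rm weak}.$$
The space $SE$ is the exponential proposed in [Ke].

"Comonoid" means cocommutative counital comonoid $(C,\Delta,e)$ in **Weak**. A comonoid $!E$ with a morphism $\varepsilon:{!E}\to E$ is *cofree* if every morphism from a comonoid to $E$ factors through $\varepsilon$ by a unique comonoid morphism. A $*$-autonomous category with finite products and cofree comonoids is a model of classical linear logic in Lafont's sense. This is the most demanding of the standard notions, and such a category is in particular a Seely category [Me, Ch. 7].

**Theorem A.**

1. **Weak** is $*$-autonomous and has finite biproducts. Negation is $E\mapsto E'$. The internal hom $E\multimap F$ carries pointwise convergence. The tensor product is the algebraic one, with the weak topology of the inductive tensor topology.
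2. There are isomorphisms in **Weak**
$$SE\multimap F\cong H(E,F),\qquad S(E\times F)\cong SE\otimes SF,\qquad H(E\times F,G)\cong H(E,H(F,G)).$$
3. Every $E$ has a cofree comonoid $!E$, and there is a codereliction $\eta:E\to{!E}$. Thus **Weak** is a model of classical differential linear logic.
4. Non-linear maps are sequences of monomials. Precisely, there is a natural morphism $\iota:SE\to{!E}$ such that $g\mapsto g\iota=(g_n)_n$ injects $\mathbf{Weak}(!E,F)$ into $H(E,F)$. The series $\sum_n g_n(x)$ converges for every $x$, its sum determines $g$, and co-Kleisli composition is composition of these sums. Every finite sequence occurs. If $E$ and $F$ are finite-dimensional, only finite sequences occur.

### The correction

Parts 1 and 2 contain every isomorphism stated as a theorem in [Ke]. Parts 3 and 4 give the model announced in its abstract. However, [Ke, §4.2] also asserts that one may take $!=S$, with co-Kleisli composition
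$$(g\circ f)_p=\sum_{k\mid p}g_k\circ f_{p/k}.$$
I do not prove that assertion, because it is false. On $K$, take $f=g=x+x^2$ and $h=x^2$. Then
$$(h\circ(g\circ f))_4=4x^4,\qquad ((h\circ g)\circ f)_4=2x^4.$$

It is familiar that ordinary substitution of power series also fails, because of constant terms (see [IL, §5]). In fact no composition rule gives a model. A *coalgebra modality* is a comonad $(!,\delta,\varepsilon)$ with a natural comonoid structure on each $!E$ for which $\delta$ is a comonoid morphism. The exponential of every Seely category and of every differential category is one [BCLS].

**Theorem B.** No coalgebra modality on **Weak** admits, for every $E$, bijections $\mathbf{Weak}(!E,F)\cong H(E,F)$ natural in $F$.

So the injection in part 4 cannot be made a bijection by any choice of exponential.

### Previous work and what is new

Barr [Ba2] proved that **Weak** is $*$-autonomous, using the Chu construction. Kerjean [Ke] gave a direct proof based on Köthe's description of the dual of a space of operators. Barr [Ba1] obtained cofree coalgebras in Chu categories over locally presentable bases, using accessible categories. In view of his work I claim no priority for their bare existence.

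Sweedler [Sw, Ch. VI] constructed cofree coalgebras of plain vector spaces inside duals of free algebras. Clift and Murfet [CM] showed that these model intuitionistic differential linear logic. More generally, Lafont categories with biproducts are differential [BLO, Le]. The recent criterion of [GTW] tests whether an exponential that has already been constructed is cofree. None of these results is used below.

The contributions are:

- a direct construction of $!E$ (§4), which combines Sweedler's idea with a topology that makes continuity automatic;
- the description of its non-linear maps by monomials (§6);
- Theorem B, of which I know no earlier statement.

The proof uses no Chu construction, accessibility, completion or structure theory of coalgebras. It also avoids the combinatorial verifications of the comonad laws and of cartesian closure in [Ke].

## 2. The linear structure

Let $W\subseteq V^*$ be a subspace that separates the points of $V$. Write $(V,W)$ for $V$ with the coarsest topology making the members of $W$ continuous.

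**Lemma 1.** A linear map into $(V,W)$ is continuous if and only if its composites with all $w\in W$ are. The continuous dual of $(V,W)$ is $W$.

*Proof.* The first claim is the defining property of the topology. A continuous form is bounded on some set $\{|w_1|,\dots,|w_n|<1\}$. It therefore vanishes on $\bigcap\ker w_i$, so it is a linear combination of the $w_i$. ∎

By this lemma and Hahn–Banach, the objects of **Weak** are exactly the spaces $(V,W)$. Products and subspaces of such spaces are again of this form. So any vector space of $F$-valued functions with pointwise convergence is an object. This covers $E'$, $E\multimap F$ and $H^n(E,F)$. Finite products are biproducts, since morphisms can be added.

Define $E\otimes F$ to be the algebraic tensor product, with the separately continuous bilinear forms as its dual. These separate points, since the forms $\ell\otimes m$ with $\ell\in E'$ and $m\in F'$ already do.

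The inductive topology is the finest locally convex topology making $(x,y)\mapsto x\otimes y$ separately continuous. It is finer than ours, and its continuous forms are separately continuous bilinear forms. So ours is its weak topology.

The whole linear structure follows from one criterion:

> **(M)** A linear map from any bracketing of $E_1\otimes\dots\otimes E_n$ to an object $G$ is continuous if and only if the associated $n$-linear map is separately continuous.

For $n=2$, compose with the forms in $G'$ and use Lemma 1. The general case follows by induction, since by linearity the argument held fixed may be taken to be a pure tensor.

By (M), tensor products of morphisms are continuous. So are the associativity, symmetry and unit maps and their inverses. Their coherence equations hold because they hold for vector spaces.

Also by (M), currying is a natural bijection
$$(E\otimes F)\multimap G\;\cong\;E\multimap(F\multimap G).$$
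It is a homeomorphism, because both sides carry pointwise convergence on pairs $(x,y)$.

Finally, $E\multimap K=(E',E)$. By Lemma 1 its dual is $(E,E')=E$, the identification being the evaluation map. This proves part 1.

**Polarities.** The observations of [Ke, §5] also follow. Duals and products are weak as they stand. This covers the negative connectives, since "par" is $(E'\otimes F')'$ and $?E=(!E')'$.

The inductive tensor product and infinite direct sums generally need to be weakened. Indeed, a continuous seminorm on a weak space vanishes on a subspace of finite codimension, and the following continuous seminorms do not:

- $\sum_i|\ell_i(x_i)|$, with $0\ne\ell_i\in E_i'$, on an infinite locally convex direct sum of nonzero spaces $E_i$, such as the sum defining $SE$ for $E\neq0$;
- $(a_{ij})\mapsto\sum_i|a_{ii}|$ on the inductive tensor square of the space of finite sequences with coordinatewise convergence.

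Our $!E$ will be defined directly as a weak space.

## 3. Sequences of monomials

Give $\operatorname{Sym}E=\bigoplus_n\operatorname{Sym}^nE$ the dual consisting of the forms $\varphi$ for which every map $(x_1,\dots,x_n)\mapsto\varphi(x_1\cdots x_n)$ is separately continuous. These separate points, because symmetrization embeds $\operatorname{Sym}^nE$ in $E^{\otimes n}$. By Lemma 1, a linear map $g:\operatorname{Sym}E\to F$ is continuous if and only if every $g(x_1\cdots x_n)$ is separately continuous.

By polarization, the elements $x^{(n)}=x^n/n!$ span $\operatorname{Sym}E$. Also, every monomial is the diagonal of a *symmetric* separately continuous map. So the formula $g_n(x)=g(x^{(n)})$ defines a natural bijection
$$\operatorname{Sym}E\multimap F\cong H(E,F).$$
It is a homeomorphism, since both sides carry pointwise convergence on the $x^{(n)}$.

Taking $F=K$ and dualizing gives $\operatorname{Sym}E\cong H(E,K)'$. By Lemma 1, the latter is the vector space $\bigoplus_nH^n(E,K)'$ with dual $\prod_nH^n(E,K)$, which is $SE$. From now on we identify $SE$ with $\operatorname{Sym}E$.

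The algebra isomorphism $S(E\times F)\cong SE\otimes SF$ is a homeomorphism. Indeed, on either side a form $\varphi$ is continuous exactly when every $\varphi(x_1\cdots x_my_1\cdots y_n)$ is separately continuous in $x_i\in E$ and $y_j\in F$. Consequently
$$H(E\times F,G)\cong (SE\otimes SF)\multimap G\cong SE\multimap(SF\multimap G)\cong H(E,H(F,G)).$$
This proves part 2.

We will also use the usual comonoid structure of $SE$:
$$\Delta(x_1\cdots x_n)=\sum_{I\subseteq\{1,\dots,n\}}\ \prod_{i\in I}x_i\otimes\prod_{i\notin I}x_i,
\qquad\text{equivalently}\qquad
\Delta x^{(n)}=\sum_{i+j=n}x^{(i)}\otimes x^{(j)}.$$
The counit $e$ is the projection to degree $0$. Let $\pi:SE\to E$ be the projection to degree $1$. All three maps are continuous by the criterion above.

## 4. The exponential

Fix $E$, and let $A=A_E$ be the symmetric algebra on the vector space $E'$, without topology. Each $p\in A$ defines a polynomial function $p(x)$ on $E$.

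A *probe* is a morphism $f:C\to E$ whose domain is a comonoid. The dual $C'$ is a commutative algebra, with product $(a\otimes b)\Delta$ and unit $e$. So $\ell\mapsto\ell f$ extends uniquely to an algebra homomorphism $A\to C'$. Let $f^\sharp:C\to A^*$ be its transpose. For $c\in C$, $\ell\in E'$ and $p,q\in A$,
$$f^\sharp(c)(1)=e(c),\qquad f^\sharp(c)(\ell)=\ell(fc),\qquad f^\sharp(c)(pq)=\big((f^\sharp\otimes f^\sharp)\Delta c\big)(p\otimes q).\tag{1}$$
Since $E'$ generates $A$, these equations determine $f^\sharp$ among linear maps $C\to A^*$.

**Definition.** The space $!E\subseteq A^*$ is the span of the images of all the maps $f^\sharp$. Its dual consists of the linear forms $\varphi$ such that $\varphi f^\sharp$ is continuous for every probe $f$.

There is no size problem, since the probes only serve to select subsets of fixed sets. The dual contains every evaluation $u\mapsto u(p)$, so it separates points and $!E$ is an object of **Weak**. By Lemma 1, every $f^\sharp:C\to{!E}$ is continuous, and:

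> **(C)** A linear map $g$ from $!E$ to an object $G$ is continuous if and only if every $gf^\sharp$ is.

**Proposition 2.** $!E$ is the cofree comonoid on $E$.

*Proof.* Regard $E$ as a subspace of $(E')^*$, and $!E\otimes{!E}$ as a subspace of $(A\otimes A)^*$. For $u\in{!E}$ put
$$e(u)=u(1),\qquad \varepsilon(u)=u|_{E'},\qquad (\Delta u)(p\otimes q)=u(pq).$$
Equations (1) now read
$$ef^\sharp=e,\qquad \varepsilon f^\sharp=f,\qquad \Delta f^\sharp=(f^\sharp\otimes f^\sharp)\Delta.\tag{2}$$
Hence $\varepsilon$ takes values in $E$, and $\Delta$ takes values in $!E\otimes{!E}$. By (2) and (C), the maps $e$, $\varepsilon$ and $\Delta$ are continuous. The comonoid laws are the transposes of the commutative algebra laws of $A$.

By (2), $f^\sharp$ is a comonoid morphism lifting $f$. Any other such lift satisfies (1), so it equals $f^\sharp$. ∎

Together with §2, this proves that **Weak** is a model of classical linear logic. We recall how the standard structure arises. The functor $!$ is right adjoint to the forgetful functor from comonoids, so it gives a comonad, with
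$$!f=(f\varepsilon)^\sharp,\qquad \delta=(\mathrm{id}_{!E})^\sharp.$$
Finite products of comonoids are given by $\otimes$ and $K$. Right adjoints preserve products, which gives the Seely isomorphisms $!(E\times F)\cong{!E}\otimes{!F}$ and $!0\cong K$, together with their coherence.

Three explicit formulas will be useful. For $x\in E$, let $[x]\in{!E}$ be the image of $1$ under the lift of the probe $K\to E$, $1\mapsto x$. Let $\iota=\pi^\sharp:SE\to{!E}$. Write $p_n$ for the homogeneous part of $p$ of degree $n$. Then
$$[x](p)=p(x),\qquad \iota(x^{(n)})(p)=p_n(x),\qquad (!f)(u)(p)=u(p\circ f).\tag{3}$$
Here $p\mapsto p\circ f$ is the homomorphism $A_F\to A_E$ induced by $f:E\to F$. Each formula holds because its right side satisfies (1). They show that $[x]$ and $\iota$ are natural in $E$.

## 5. Differentiation

We argue with points and tangent vectors, as in [CM]. An element $u$ of a comonoid is a *point* if $\Delta u=u\otimes u$ and $e(u)=1$. An element $v$ is *tangent at* the point $u$ if $\Delta v=u\otimes v+v\otimes u$. Comonoid morphisms preserve both notions.

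In $!E$, these conditions say that $u$ is a character of $A$ and that $v(pq)=u(p)v(q)+v(p)u(q)$. Since $E'$ generates $A$, we obtain:

> **(T)** A point $u$ of $!E$ equals $[\varepsilon u]$. A tangent $v$ at a given point satisfies $e(v)=0$ and is determined by $\varepsilon v$.

The monoidal map and cocontraction are the comonoid morphisms
$$\mu=(\varepsilon\otimes\varepsilon)^\sharp:{!E}\otimes{!F}\to{!(E\otimes F)},\qquad \nabla=(\varepsilon\otimes e+e\otimes\varepsilon)^\sharp:{!E}\otimes{!E}\to{!E}.$$
Coweakening is $1\mapsto[0]$. Cocontraction and coweakening make $!E$ a bialgebra, because they are the image of the commutative monoid $(E,+,0)$ under the product-preserving right adjoint.

A *codereliction*, in the axiomatization of [Fi] (see also [BCLS]), is a natural morphism $\eta:E\to{!E}$ such that:

- (D1) $e(\eta x)=0$, and $\eta x$ is tangent at $[0]$;
- (D2) $\varepsilon\eta x=x$;
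- (D3) $\mu(\eta x\otimes u)=\eta(x\otimes\varepsilon u)$;
- (D4) $\delta\eta x=\nabla\big(\eta_{!E}(\eta x)\otimes\delta[0]\big)$.

Conditions (D2)–(D4) are the diagrams of [Ke, §4.5].

Let $\eta$ be the restriction of $\iota$ to $E\subseteq SE$. It is natural and continuous. In $SE$, the element $x$ is tangent at $1$ and $\pi x=x$. This gives (D1) and (D2).

For (D3), the maps $u\mapsto\mu([0]\otimes u)$ and $u\mapsto e(u)[0]$ are comonoid morphisms killed by $\varepsilon$, so they are equal. Put $w=\mu(\eta x\otimes u)$ and write $\Delta u=\sum u_1\otimes u_2$. Then
$$\Delta w=\sum\Big(\mu([0]\otimes u_1)\otimes\mu(\eta x\otimes u_2)+\mu(\eta x\otimes u_1)\otimes\mu([0]\otimes u_2)\Big)=[0]\otimes w+w\otimes[0].$$
So both sides of (D3) are tangent at $[0]$, and $\varepsilon$ sends both to $x\otimes\varepsilon u$. By (T) they agree.

For (D4), the left side is tangent at $\delta[0]$. The right side is tangent at $\nabla([0]\otimes\delta[0])$, which equals $\delta[0]$ by (T). The map $\varepsilon$ sends both sides to $\eta x$, so they agree by (T). This proves part 3.

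## 6. Non-linear maps are sequences of monomials

The next lemma adapts the classical argument that a separately polynomial function over an uncountable field is a polynomial [Ca].

**Lemma 3.** If $U$ is finite-dimensional, every continuous form on $!U$ is $u\mapsto u(p)$ for some $p\in A_U$.

*Proof.* Write $A=A_U=K[y_1,\dots,y_d]$. Let $C=(!U,A)$ be the same vector space as $!U$, with only the evaluations as its dual. The maps $e$ and $\varepsilon$ are continuous on $C$.

It suffices to show that $\Delta:C\to C\otimes C$ is continuous. For then $\varepsilon:C\to U$ is a probe, and its lift, which is the identity $C\to{!U}$, is continuous.

Let $\partial_\alpha\in A^*$ extract the coefficient of $y^\alpha$. By (3), $\iota(x^{(n)})=\sum_{|\alpha|=n}x^\alpha\partial_\alpha$ for all $x$, so every $\partial_\alpha$ lies in $C$.

Let $b$ be a separately continuous bilinear form on $C$. Each $b(\cdot,\partial_\alpha)$ is evaluation at some $q_\alpha\in A$. Each $b(u,\cdot)$ is evaluation at a polynomial, whose coefficients are
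$$b(u,\partial_\alpha)=u(q_\alpha).$$
Choose $x\in U$ at which no nonzero $q_\alpha$ vanishes. This is possible because their zero sets are countably many Lebesgue-null sets. Taking $u=[x]$ shows that only finitely many $q_\alpha$ are nonzero. Hence
$$b(u,v)=\sum_\alpha u(q_\alpha)\,v(y^\alpha),\qquad b(\Delta u)=u\Big(\sum_\alpha q_\alpha y^\alpha\Big).$$
So $b\Delta$ is continuous on $C$ for every $b$, and $\Delta$ is continuous by Lemma 1. ∎

**Lemma 4.** Every $u\in{!E}$ lies in the image of $!j$, for the inclusion $j:U\to E$ of some finite-dimensional subspace.

*Proof.* This is the standard finiteness argument for coalgebras [Sw]. Write $\Delta u=\sum_{i=1}^r a_i\otimes b_i$ with the $b_i$ linearly independent, and let $D$ be the span of the $a_i$. The counit law gives $u\in D$. Coassociativity gives
$$\sum\Delta a_i\otimes b_i=\sum a_i\otimes\Delta b_i,$$
so $\Delta D\subseteq D\otimes{!E}$. Cocommutativity then gives $\Delta D\subseteq D\otimes D$.

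Thus $D$ is a comonoid, continuity being automatic in finite dimension. Put $U=\varepsilon D$, and let $f:D\to U$ be the restriction of $\varepsilon$. The inclusion $D\to{!E}$ and the map $(!j)f^\sharp$ are comonoid morphisms lifting $jf$, so they are equal. ∎

**Proof of part 4.** Let $g:{!E}\to F$ be a morphism. By §3, the maps $g_n(x)=g\iota(x^{(n)})$ form an element of $H(E,F)$.

Take $\ell\in F'$ and a finite-dimensional subspace $j:U\to E$. By Lemma 3, $\ell\circ g\circ{!j}$ is evaluation at a polynomial $p$. By (3),
$$\ell(g[x])=p(x),\qquad \ell(g_n(x))=p_n(x)\qquad(x\in U).\tag{4}$$
Since $F$ carries its weak topology, it follows that
$$g[x]=\sum_{n\ge0}g_n(x)\qquad\text{for all }x\in E.$$
If this function vanishes, then every such $p$ is zero, and $g=0$ by Lemma 4. So the sum determines $g$, and hence so does the sequence $(g_n)$.

The co-Kleisli composite of $g$ and $h:{!F}\to G$ is $hg^\sharp$. By (T), $g^\sharp[x]=[g[x]]$. So the composite has sum $x\mapsto h[g[x]]$, the composite of the two sums.

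Let $a$ be $n$-linear and separately continuous, and let $\Delta^{(n)}:{!E}\to(!E)^{\otimes n}$ be the iterated comultiplication, with $\Delta^{(0)}=e$. By (M), $g=a\,\varepsilon^{\otimes n}\Delta^{(n)}$ is a morphism, and $g[x]=a(x,\dots,x)$. By (4), its sequence consists of this monomial in degree $n$ and zero elsewhere. Adding such maps gives every finite sequence.

Finally, if $E$ and $F$ are finite-dimensional, apply (4) with $U=E$ and $\ell$ ranging over a basis of $F'$. This shows that $(g_n)$ is finite, and completes the proof of Theorem A. ∎

## 7. Proof of Theorem B

Suppose that $!$ is a coalgebra modality with such bijections. By part 2 and the Yoneda lemma, $!E\cong SE$ for each $E$. So $!0$ is one-dimensional and $!K$ has countable dimension.

The element $u\in{!0}$ with $e(u)=1$ is a point, by the counit law. For $\lambda\in K$, let $f_\lambda:{!0}\to K$ send $u$ to $\lambda$. Both $\delta$ and $!f_\lambda$ are comonoid morphisms, so
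$$u_\lambda=(!f_\lambda)(\delta u)$$
is a point of $!K$. These points are distinct, since $\varepsilon u_\lambda=f_\lambda(\varepsilon\delta u)=\lambda$.

Distinct points of a coalgebra are distinct characters of its dual algebra. By Dedekind's lemma they are linearly independent. So $!K$ has uncountable dimension, a contradiction. ∎

The variant $!_1$ without constant terms in [Ke, §4.6] is not a model either. It has $!_10=0$, whereas a Seely category requires $!0\cong K$.
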